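\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\GL}{\mathrel{\mathscr{L}}}
\newcommand{\GR}{\mathrel{\mathscr{R}}}
\newcommand{\GreenL}{\mathscr{L}}
\newcommand{\GreenR}{\mathscr{R}}
\newcommand{\GreenH}{\mathscr{H}}
\newcommand{\lm}{{\triangleright}}
\newcommand{\rmk}{{\triangleleft}}
\newcommand{\sep}{{\diamond}}
\newcommand{\NO}{\textbf{NO}}
\newcommand{\YES}{\textbf{YES}}

\begin{document}

\title[Complete Simplicity in Automatic Semigroups]{A One-Sided Test for Complete Simplicity\\ in Automatic Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kambites and Otto proved that an interpreted automatic structure allows one to
decide whether the semigroup described is completely simple or completely
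zero-simple, and if so to compute a Rees matrix representation together with
an automatic structure for the maximal subgroup. We give a short proof. The
decision algorithm rests on an elementary criterion involving only left
multiples of products of two generators, and runs in polynomial time. The
structure for the subgroup is obtained from the given one by relabelling
letters. We also give a shorter construction of a finitely presented
automatic monoid in which right invertibility is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

An automatic structure describes a group \cite{Epstein92} or a semigroup
\cite{Campbell01} by finitely many finite automata, and so can itself be the
input to an algorithm. The resulting \textit{uniform} decision problems for
semigroups were taken up by Kambites and Otto \cite{KO}. Their main result is
that complete simplicity and complete zero-simplicity are decidable from an
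interpreted automatic structure, and that a Rees matrix representation can be
computed when either property holds. They also solved the uniform word
problem, and showed that right invertibility can be undecidable in a fixed
automatic monoid.

The decision procedure of \cite{KO} passes to a structure with unique
representatives, computes a candidate set of idempotents, sorts it into
$\GreenL$- and $\GreenR$-classes, and checks the outcome with two auxiliary
algorithms. Cain and Pfeiffer \cite{CainPfeiffer} later decided complete
simplicity for word-hyperbolic semigroups, by testing assignments of the
generators to the rows and columns of a Rees matrix. Automaticity of the
maximal subgroup goes back to \cite{Campbell02,Descalco02}; the effective
version in \cite{KO} appeals to the proof of \cite[Theorem~4.6]{Kambites},
which uses sliding window inverses.

Our purpose is to prove the same theorems with much less work. The main
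observation is that idempotents need not be looked for, since finite
generation supplies a primitive one. In particular, a semigroup $S$ with a
finite generating set $X$ is completely simple exactly when
\[
 b \in Sab \quad \text{for all } a, b \in X.
\]
In the presence of a zero, one imposes this condition only when $ab \neq 0$,
and asks that these pairs form a strongly connected graph. The condition
concerns solutions $s$ of $s(ab) = b$, which is just the kind of equation an
automatic structure can solve. For the maximal subgroup, we replace each
letter of a representative by a single edge of a Schreier graph. Lengths do
not change, so the existing automata need only be relabelled.

Sections~\ref{sec_foundations} and~\ref{sec_basic} fix notation and provide
the one basic algorithm that we need. Section~\ref{sec_right}, which is
independent of what follows it, treats right inverses. The main result is
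proved in Section~\ref{sec_cs}, as Theorems~\ref{thm_decide}
and~\ref{thm_construct} and their corollaries. No result of \cite{KO} is
assumed. Beyond textbook facts on automata and rewriting, we use only the
Rees theorem and, in Section~\ref{sec_right}, the undecidability of
reachability in string-rewriting systems.

\section{Foundations}\label{sec_foundations}

We follow the terminology of \cite{KO}, and write $\epsilon$ for the empty
word.

\subsection{Synchronously rational relations}

A \textit{synchronous automaton} is a finite automaton which reads two words
in parallel, one letter of each at a time, the shorter word being padded on
the right with a new symbol $\$$. The relations accepted by such automata are
called \textit{synchronously rational}. They include the direct products of
regular languages, they are closed under union, intersection and
composition, and their projections are regular. All of these constructions
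are effective \cite{Epstein92}.

\subsection{Interpreted automatic structures}

Let $A$ be a finite alphabet, $\sigma : A^+ \to S$ a morphism to a semigroup,
and $L \subseteq A^+$ a language with $\sigma(L) = S$. Put
\begin{align*}
 L_= &= \{ (u,v) \in L \times L \mid \sigma(u) = \sigma(v) \}, \\
 L_w &= \{ (u,v) \in L \times L \mid \sigma(uw) = \sigma(v) \}
 \qquad (w \in A^*).
\end{align*}
An \textit{interpreted automatic structure} for $S$ consists of a finite
automaton for $L$, synchronous automata for $L_=$ and for each $L_a$ with
$a \in A$, and an \textit{assignment of generators}, that is, a map
$\iota : A \to L$ with $\sigma(\iota(a)) = \sigma(a)$. An element may have
many representatives in $L$. Since $L_\epsilon = L_=$ and
$L_{a_1 \dots a_n} = L_{a_1} \circ \dots \circ L_{a_n}$, an automaton for any
$L_w$ can be computed.

For a monoid one may let $\epsilon \in L$ represent the identity, as we do in
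Section~\ref{sec_right}. To return to the definition above, replace this
representative by a new letter whose relation is $L_=$.

In algorithms, elements of $S$ are always given by words. We omit $\sigma$
when a letter or word occurs in a product which is plainly taken in $S$.

\section{A Basic Algorithm for Interpreted Structures}\label{sec_basic}

The following proposition includes the uniform word problem. Its proof is
routine; compare \cite[Section~4]{KO}.

\begin{proposition}\label{prop_basic}
The following problem can be solved algorithmically:

\textbf{Instance:} an interpreted automatic structure for $S$, and words
$u, v \in A^+$;

\textbf{Problem:} find representatives in $L$ for $\sigma(u)$ and
$\sigma(v)$, decide whether $\sigma(u) = \sigma(v)$, and decide whether
$\sigma(v) \in S\sigma(u)$.
\end{proposition}
\begin{proof}
Write $u = aw$ with $a \in A$, and take a shortest word $u'$ with
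$(\iota(a), u') \in L_w$. Then $u' \in L$ represents $\sigma(u)$. Find $v'$
in the same way. Now $\sigma(u) = \sigma(v)$ if and only if
$(u',v') \in L_=$, and $\sigma(v) \in S\sigma(u)$ if and only if $v'$ lies in
the second projection of $L_u$.
\end{proof}

\section{Undecidability of right invertibility}\label{sec_right}

As in \cite{KO}, we use a convergent rewriting system in which multiplication
by a letter carries out one step of a computation; see also Lohrey
\cite{Lohrey05} for undecidable reachability in the Cayley graph of an
automatic monoid. The construction becomes shorter if the computation is
that of a normal system of Post \cite{Post43}, run backwards, rather than
that of a Turing machine. For the basic facts on rewriting, see
\cite{Book93}.

Given a finite alphabet $C$ and a finite set $T \subseteq C^* \times C^*$,
write $xu \Rightarrow vx$ whenever $x \in C^*$ and $(u,v) \in T$. The next
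lemma is due to Post; we include the usual short argument.

\begin{lemma}\label{lem_post}
There exist $C$, $T$ and $w_0 \in C^*$ such that the set of words $w$ with
$w \Rightarrow^* w_0$ is not recursive.
\end{lemma}
\begin{proof}
By \cite{Post47}, there are a finite rewriting system $R$ over a finite
alphabet $C_0$ and a word $w_1$ such that $\{ w \mid w \to_R^* w_1 \}$ is not
recursive. Let $C = C_0 \cup \{\sep\}$ and
$T = R \cup \{ (c,c) \mid c \in C \}$. For $x, y \in C_0^*$, regard
$y \sep x$ as a code for $xy$. The pairs $(c,c)$ rotate a code, and so connect
exactly the codes of one word. A pair $(u,v) \in R$ takes the code
$y \sep xu$ of $xuy$ to the code $vy \sep x$ of $xvy$. Hence
$\sep w \Rightarrow^* \sep w_1$ if and only if $w \to_R^* w_1$.
\end{proof}

\begin{theorem}\label{thm_right}
There is a finitely presented monoid $M$ with an interpreted automatic
structure for which no algorithm solves the following problem:

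\textbf{Instance:} a word in the language of representatives;

\textbf{Problem:} decide whether it represents a right invertible element of
$M$.
\end{theorem}
\begin{proof}
Take $C$, $T$ and $w_0$ from Lemma~\ref{lem_post}. Add to $C$ two markers
$\lm$ and $\rmk$, and \textit{control letters} $f$, $d_t$ and $m_t$ for
$t \in T$. Let $M$ be presented by the rules
\[
 u \rmk d_t \to m_t \rmk, \qquad
 c\, m_t \to m_t c, \qquad
 \lm m_t \to \lm v, \qquad
 \lm w_0 \rmk f \to \epsilon,
\]
where $t = (u,v) \in T$ and $c \in C$. The last two kinds of rule reduce the
number of control letters, while the first two preserve it and reduce the sum
of their positions. So the system terminates. Each left-hand side has just
one control letter, at its end, and none is a suffix of another. So there are
no overlaps, and the regular language $L$ of irreducible words contains
exactly one representative of each element. It contains every letter, so
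$\iota$ may be taken to be the inclusion.

Let $y \in L$ and let $x$ be a letter. Then $yx$ is irreducible except
possibly in the following cases, in which $t = (u,v)$ and $z \in C^*$ is
taken as long as possible.
\begin{itemize}
\item[(i)] $x = f$ and $y = p \lm w_0 \rmk$. The normal form of $yx$ is $p$.
\item[(ii)] $x = m_t$ and $y = pz$. The normal form is $pvz$ if $p$ ends in
$\lm$, and $p m_t z$ otherwise.
\item[(iii)] $x = d_t$ and $y = pzu\rmk$. The normal form is $pvz\rmk$ if $p$
ends in $\lm$, and $p m_t z \rmk$ otherwise.
\end{itemize}
These words are indeed irreducible: $p$ is irreducible, and any control
letter after $p$ is an $m_t$ which is not preceded by $\lm$ or by a letter of
$C$. Thus $L_x$ is a finite union of relations $\{ (pzs, przs') \}$, with
$r$, $s$ and $s'$ fixed, $p$ ranging over a regular language and $z$ over
$C^*$ or $\{\epsilon\}$. A synchronous automaton can recognise such a relation
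by remembering boundedly many letters. As $L_=$ is the diagonal, we have an
automatic structure.

It remains to show, for $w \in C^*$, that the word $\lm w \rmk \in L$ is
right invertible if and only if $w \Rightarrow^* w_0$. For $t = (u,v)$ and
$w' \in C^*$ we have
\begin{equation}\label{eq_step}
 \lm w' u \rmk\, d_t \to^* \lm v w' \rmk .
\end{equation}
So if $w \Rightarrow^* w_0$, then a suitable product of letters $d_t$,
followed by $f$, is a right inverse. Conversely, suppose that
$\lm w \rmk y = 1$ in $M$ with $y \in L$, and use induction on $|y|$. The word
$\lm w \rmk y$ is reducible, so a left-hand side straddles its irreducible
factors $\lm w \rmk$ and $y$. Hence either $w = w_0$ and $y$ begins with $f$,
or $w = w'u$ and $y = d_t y'$ for some $t = (u,v)$. In the second case
\eqref{eq_step} gives $\lm v w' \rmk y' = 1$, so that
$w \Rightarrow vw' \Rightarrow^* w_0$ by induction.
\end{proof}

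\section{Complete simplicity and Rees matrices}\label{sec_cs}

We use the standard definitions \cite[Chapter~3]{Howie95}. A semigroup $S$
with zero is \textit{zero-simple} if $S^2 \neq \{0\}$ and its only ideals are
$\{0\}$ and $S$. It is \textit{completely zero-simple} if it also has a
\textit{primitive} idempotent, meaning a non-zero idempotent $e$ such that
the only non-zero idempotent $f$ with $ef = fe = f$ is $e$ itself. A semigroup
$S$ is \textit{completely simple} if and only if the semigroup $S^0$, obtained
by adjoining a new zero, is completely zero-simple.

For a group $G$ and a $\Lambda \times I$ matrix $P$ over $G \cup \{0\}$, the
Rees matrix semigroup $M^0(G;I,\Lambda;P)$ is the set
$(I \times G \times \Lambda) \cup \{0\}$, where
$(i,g,\lambda)(j,h,\mu) = (i, gP_{\lambda j}h, \mu)$ if
$P_{\lambda j} \neq 0$, and all other products are zero. When no entry of $P$
is zero, the triples form a subsemigroup $M(G;I,\Lambda;P)$. We need the Rees
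theorem \cite{Rees40} in the explicit form given by the proof of
\cite[Theorem~3.2.3]{Howie95}.

\begin{theorem}[Rees]\label{thm_rees}
Let $S$ be completely zero-simple, and let the group $G$ be the
$\GreenH$-class of a non-zero idempotent $e$. Let $I$ and $\Lambda$ be the sets
of non-zero $\GreenR$- and $\GreenL$-classes. There are elements $r_i \in i$
and $q_\lambda \in \lambda$, for $i \in I$ and $\lambda \in \Lambda$, with
$r_i \GL e \GR q_\lambda$. For any such choice, $P = (q_\lambda r_i)$ is a
matrix over $G \cup \{0\}$ with no zero row or column, and
$(i,g,\lambda) \mapsto r_i g q_\lambda$, $0 \mapsto 0$ is an isomorphism from
$M^0(G;I,\Lambda;P)$ to $S$.
\end{theorem}

The following familiar properties of non-zero elements $x, y$ of a completely
zero-simple semigroup can be read off from this representation.
\begin{itemize}
\item[(R1)] $x \in Sx$ and $xSy \neq \{0\}$.
\item[(R2)] If $xy \neq 0$, then $x \GR xy \GL y$.
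\item[(R3)] If $x \GR e$, then the $\GreenH$-class of $x$ is $Gx$.
\end{itemize}

\subsection{A criterion and the decision algorithm}

The next lemma is the heart of the matter. The passage from pairs of
generators to longer products, in the first step of its proof, also occurs in
\cite[Section~6.1]{KO}. The last step is a form of the classical fact that a
zero-simple semigroup with a zero-minimal left ideal and a non-zero idempotent
is completely zero-simple (see \cite[Chapter~2]{Clifford61}), and the
pigeonhole argument before it is folklore.

\begin{lemma}\label{lem_criterion}
Let $S$ be a semigroup with zero, generated by $X \cup \{0\}$, where $X$ is a
finite non-empty set of non-zero elements. Form the directed graph on $X$ with
an edge $a \to b$ whenever $ab \neq 0$. Then $S$ is completely zero-simple if
and only if
\begin{itemize}
\item[(i)] $b \in Sab$ for every edge $a \to b$; and
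\item[(ii)] for all $a, b \in X$ there is a non-empty path from $a$ to $b$.
\end{itemize}
\end{lemma}
\begin{proof}
If $S$ is completely zero-simple, then (i) follows from (R1) and (R2). By (R1)
there is also a non-zero product $a c_1 \dots c_k b$ of elements of $X$, and its
factors form a path, which gives (ii).

Conversely, assume (i) and (ii). We first show that, for all $x, y \in S$,
\begin{equation}\label{eq_cancel}
 xy \neq 0 \quad \Longrightarrow \quad y \in Sxy .
\end{equation}
Write $y = by'$ with $b \in X$ and $y' \in S^1$. If $x \in X$, then
$xb \neq 0$, so $b \in Sxb$ and $y \in Sxy$. Otherwise $x = ax'$ with
$a \in X$ and $x'$ a shorter product of generators. Then $y \in Sx'y$ by
induction, and $x'y \in Sax'y$ by the case just treated.

By \eqref{eq_cancel}, an ideal containing a non-zero product of generators
contains its last factor. By (i), an ideal containing $a \in X$ contains every
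$b$ with $a \to b$. So by (ii) every non-zero ideal contains $X$, and is equal
to $S$. Since the graph has an edge, $S^2 \neq \{0\}$. Thus $S$ is
zero-simple.

In particular $S = S^2$, so each $b \in X$ lies in $cS$ for some $c \in X$. As
$X$ is finite, repeating this step leads to a generator $a$ with $a \in aS$,
say $a = ae$. Then $e \neq 0$, and \eqref{eq_cancel} gives $e = sae = sa$ for
some $s \in S$. Hence
\[
 e^2 = (sa)e = sa = e.
\]
Finally, let $f$ be a non-zero idempotent with $ef = fe = f$. By
\eqref{eq_cancel} we have $e \in Sfe = Sf$, whence $e = ef = f$. So $e$ is
primitive.
\end{proof}

\begin{theorem}\label{thm_decide}
The following problem is decidable:

\textbf{Instance:} an interpreted automatic structure for a semigroup $S$;

\textbf{Problem:} is $S$ completely zero-simple?
\end{theorem}
\begin{proof}
If $S$ is completely zero-simple, then a shortest word $a_1 \dots a_n$
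representing zero has $n \leq 2$. For otherwise $a_1a_2 \GL a_2$ by (R2), so
$a_1 \dots a_n \GL a_2 \dots a_n$, and the shorter word also represents zero.

So look for a word $z$ of length at most two such that $az = za = z$ in $S$
for all $a \in A$, and answer \NO\ if there is none. Let $X$ consist of the
generators not equal to $z$ in $S$, and answer \NO\ if $X$ is empty. Otherwise
compute the graph of Lemma~\ref{lem_criterion}, and answer \YES\ exactly if
(i) and (ii) hold. Proposition~\ref{prop_basic} performs all the required
tests in $S$.
\end{proof}

\begin{corollary}\label{cor_decide}
The following problem is decidable:

\textbf{Instance:} an interpreted automatic structure for a semigroup $S$;

\textbf{Problem:} is $S$ completely simple?
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem_criterion} to $S^0$. Every ordered pair of generators is
an edge, so $S$ is completely simple if and only if $b \in Sab$ for all
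$a, b \in A$. This is decidable by Proposition~\ref{prop_basic}.
\end{proof}

Both algorithms apply Proposition~\ref{prop_basic} polynomially many times, to
words of length at most three. Each application searches products of a
bounded number of the given automata, with no determinisation. So both run
in polynomial time.

\subsection{Finding the Rees matrix and the subgroup}

The rewriting of words in the next proof is that of Reidemeister and Schreier,
as adapted to subgroups of monoids by Ru\v{s}kuc \cite{Ruskuc99}. Related
rewritings underlie \cite{Campbell02,Descalco02,Kambites,KO}. What matters
here is that one letter is replaced by one letter.

\begin{theorem}\label{thm_construct}
The following problem can be solved algorithmically:

\textbf{Instance:} an interpreted automatic structure for a completely
zero-simple semigroup $S$;

\textbf{Problem:} compute an interpreted automatic structure, with language of
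representatives $K$, for a non-zero maximal subgroup $G$ of $S$, and a finite
matrix $Q$ over $K \cup \{0\}$ such that $S \cong M^0(G;I,\Lambda;Q)$ when the
entries of $Q$ are evaluated in $G \cup \{0\}$.
\end{theorem}
\begin{proof}
Find the zero as in Theorem~\ref{thm_decide}. An element which is known to
exist, and is specified by decidable conditions, can be found by enumerating
$L$. Green's relations $\GreenL$ and $\GreenR$ are decidable for non-zero
$x$ and $y$. Indeed, by (R1) and (R2), we have $x \GL y$ if and only if
$y \in Sx$; and, having found some $s$ with $sx = x$, we have $x \GR y$ if and
only if $sy = y$.

By (R2), every non-zero $\GreenR$- or $\GreenL$-class contains a generator. So
$I$ and $\Lambda$ are finite, and are obtained by sorting the generators. Find a
non-zero idempotent $e$ and elements $r_i$ and $q_\lambda$ as in
Theorem~\ref{thm_rees}, using $e$ as the $q_\lambda$ for its own
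$\GreenL$-class. Let $G$ be the $\GreenH$-class of $e$, and compute
$P = (q_\lambda r_i)$. Then $S \cong M^0(G;I,\Lambda;P)$.

Now form a finite graph whose vertices are the $q_\lambda$. For each vertex
$q$ and each $a \in A$ with $qa \neq 0$, draw an edge with \textit{label} $a$
from $q$ to the vertex $q'$ with $q' \GL qa$. Since $qa \GR q \GR q'$, by (R3)
we can find $g \in G$ with
\[
 qa = gq';
\]
call $g$ the \textit{weight} of the edge. Let $B$ be the set of edges, and
extend labels and weights to morphisms $\pi : B^+ \to A^+$ and
$\tau : B^+ \to G$. For any path $p$ from $q$ to $q'$, induction on its length
gives
\begin{equation}\label{eq_path}
 q\, \sigma(\pi(p)) = \tau(p)\, q' .
\end{equation}
Let $K \subseteq B^+$ be the set of paths from $e$ to $e$ whose label lies in
$L$ and begins with a letter $a$ such that $ea = a$. This is a regular
language, for which we can construct an automaton.

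\medskip
\noindent\textbf{Claim.} We have $\tau(p) = \sigma(\pi(p))$ for all $p \in K$.
Every $w \in L$ with $\sigma(w) \in G$ is the label of a computable path
$\hat{w} \in K$.
\medskip

For $p \in K$, equation \eqref{eq_path} gives
$\sigma(\pi(p)) = e\,\sigma(\pi(p)) = \tau(p)e = \tau(p)$. Now let
$w = a_1 \dots a_n \in L$ represent an element of $G$, and read $w$ in the
graph from $e$. If we have reached $q$ after $k < n$ letters, then by
\eqref{eq_path} the non-zero element $\sigma(w) = e\sigma(w)$ lies in
$Gq\,a_{k+1} \dots a_n$. Hence $qa_{k+1} \neq 0$, and the next edge exists. The
final vertex is $\GreenL$-related to $\sigma(w)$, by \eqref{eq_path} and (R2),
so it is $e$. Lastly $a_1 \GR \sigma(w) \GR e$, so $ea_1 = a_1$. This proves the
claim.

In particular $\tau(K) = G$. For each $b \in B$, take $w_b \in L$ representing
the weight $\tau(b)$. By the claim, the equality and multiplication relations
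of $K$ with respect to $\tau$ are
\begin{align*}
 K_= &= \{ (p,p') \in K \times K \mid (\pi(p), \pi(p')) \in L_= \}, \\
 K_b &= \{ (p,p') \in K \times K \mid (\pi(p), \pi(p')) \in L_{w_b} \}.
\end{align*}
Since $\pi$ sends letters to letters, synchronous automata for these are
obtained from those for $L_=$ and $L_{w_b}$ as follows: in each transition,
replace the letters by their $\pi$-preimages in all possible ways, leaving
$\$$ alone, and then intersect with $K \times K$. Together with the assignment
$b \mapsto \hat{w}_b$, this is an interpreted automatic structure for $G$. To
obtain $Q$, take a representative $w \in L$ of each non-zero entry of $P$ and
replace that entry by $\hat{w}$.
\end{proof}

\begin{corollary}\label{cor_construct}
The following problem can be solved algorithmically:

\textbf{Instance:} an interpreted automatic structure for a completely simple
semigroup $S$;

\textbf{Problem:} compute an interpreted automatic structure, with language of
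representatives $K$, for a maximal subgroup $G$ of $S$, and a finite matrix
$Q$ over $K$ such that $S \cong M(G;I,\Lambda;Q)$ when the entries of $Q$ are
evaluated in $G$.
\end{corollary}
\begin{proof}
Apply the preceding proof to $S^0$. No word represents the adjoined zero, so
the search for it is omitted, every test for being non-zero succeeds, and the
whole computation takes place in the given structure for $S$. The matrix has
no zero entries, and the isomorphism restricts to one between
$M(G;I,\Lambda;Q)$ and $S$.
\end{proof}

\end{document}
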